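\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newproof{proof}{Proof}

\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\Sh}{\mathrm{Sh}}

\begin{document}

\begin{frontmatter}

\title{An XP Algorithm for Longest Cycle Above Girth\\ in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The input of {\sc Longest Cycle Above Girth (LCAG)} is a directed graph $G$ on $n$ vertices, of girth $g$, and a parameter $k$. The task is to decide whether $G$ has a simple cycle of length at least $kg$. Jacob, W{\l}odarczyk and Zehavi (ESA 2023) proved that {\sc LCAG} is W[1]-hard and asked whether it belongs to XP. We answer this question by solving {\sc LCAG} in deterministic time $n^{O(k^6)}$. It follows that detecting a directed cycle of length at least $g+k$ is fixed-parameter tractable. We also show that a fixed number of disjoint directed paths, with prescribed ends and lengths, can be found in polynomial time whenever their total length is $O(g)$.
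\end{abstract}

\end{frontmatter}

\section{Introduction}

The subject of this paper is the {\sc Longest Cycle Above Girth (LCAG)} problem. Its input is a directed graph $G=(V,E)$ on $n$ vertices and a parameter $k$, and the question is whether $G$ has a simple cycle of length at least $kg$. Here $g$ is the {\em girth} of $G$, the length of a shortest directed cycle. Since $g$ is not a parameter, even the smallest solutions may be huge, and algorithms that are exponential in the required length are of no use. Jacob {\em et al.}~\cite{jwz} placed the {\em path} version of the problem in XP by means of the directed grid theorem. They pointed out that this argument fails for cycles, as a cylindrical wall need not contain a long cycle, and they left open whether {\sc LCAG} is in XP.

We prove that it is. For every integer $L$, the existence of a cycle of length at least $L$ can be decided in deterministic time $n^{O(k^6)}$, where $k=\lceil L/g\rceil$ (Theorem~\ref{thm:main}). The exponent must grow with $k$ unless $\mathrm{FPT}=\mathrm{W[1]}$~\cite{jwz}. For the additive parameterization, which asks for a cycle of length at least $g+k$, we deduce a deterministic $O^*(2^{O(k)})$-time algorithm and a randomized $O^*((4+\varepsilon)^k)$-time algorithm (Corollary~\ref{cor:add}).\footnote{Factors polynomial in the size of the input are suppressed by $O^*$.} One of our tools is an algorithm for disjoint paths whose total length is $O(g)$ (Theorem~\ref{thm:paths}).

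Our starting point is Zehavi's algorithm for {\sc Long Directed Cycle}~\cite{zehavi}. It first looks for a cycle whose length is between $L$ and $2L$. If there is none, then a shortest solution is rigid: its first $L$ vertices can be replaced by a path found with BFS, since a collision with the rest of the cycle would yield a shorter solution. To guide the BFS, that algorithm separates $2L$ vertices by a random partition, at a cost of $4^L=4^{kg}$. We keep the case distinction and the replacement argument, but let the girth do the work of the partition. In Section~\ref{sec:large} we show that a BFS path can collide with a very long shortest solution only by winding backwards around all of it, and that $O(k)$ guessed vertices rule this out. In Section~\ref{sec:short} we handle the remaining solutions, where color-coding is no longer affordable.

The parameterization is due to Fomin {\em et al.}~\cite{mult}, who solved the undirected problem in time $2^{O(k^2)}n$ and asked about directed graphs; see also the survey~\cite{survey}. The hardness result and the path algorithm of~\cite{jwz} followed. For directed cycles, we know of no earlier polynomial-time algorithm even when $k=2$. The closest positive result is a test, by Berger {\em et al.}~\cite{weightable}, of whether the edges can be weighted so that every cycle has weight one. With the length itself as the parameter, fixed-parameter tractability goes back to Gabow and Nie~\cite{gabow}. The dynamic program of Section~\ref{sec:short} is a variant of the pebbling algorithm of Fortune {\em et al.}~\cite{fhw} for acyclic graphs. The idea of first cutting the solution into a bounded number of pieces that cannot interfere was used by Lochet~\cite{lochet} for disjoint {\em shortest} paths, and our shadows resemble his notion of blind paths. The directed version of that problem was solved recently~\cite{cqw,amiri,lrs}. Those algorithms require shortest paths, which ours need not be.

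Graphs are directed and have no loops or parallel edges. Paths and cycles are directed and simple. We write $|P|$ for the number of edges of a walk $P$, and $\#S$ for the size of a set $S$. The subpath of a path or cycle $P$ from $x$ to $y$ is $P[x,y]$. We often use the fact that a closed walk with at least one edge has length at least $g$. In particular, {\em every walk of length less than $g$ is a path}.

\section{Finding Very Long Solutions with BFS}\label{sec:large}

Throughout this section, $L\geq g$ and $k=\lceil L/g\rceil$. Call the pair $(G,L)$ {\em gapped} if no cycle of $G$ has its length in $\{L,L+1,\ldots,13kL\}$. Every solution to a gapped instance is much longer than required, and the next lemma takes advantage of this slack.

\begin{lemma}\label{lem:large}
There is a deterministic algorithm, \alg{LargeAlg}, that runs in time $n^{O(k)}$ and has the following properties.
\begin{itemize}
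\item It accepts if $(G,L)$ is gapped and $G$ has a cycle of length at least $L$.
\item It rejects if $G$ has no cycle of length at least $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Algorithm~\ref{alg:large} describes \alg{LargeAlg}. It runs in time $n^{O(k)}$. When it accepts, the path $Q$ and the returning path form a cycle of length more than $L$, which gives the second property.

\begin{algorithm}[!ht]
\caption{\alg{LargeAlg}($G,L$)}\label{alg:large}
\begin{algorithmic}[1]
\FORALL{sequences $z_0,z_1,\ldots,z_m$ of vertices, where $1\leq m\leq 9k$}
  \STATE For $i=1,\ldots,m$, compute by BFS a shortest path $Q_i$ from $z_{i-1}$ to $z_i$.
  \IF{all $Q_i$ exist and their concatenation $Q$ is a path of length $L$}
    \STATE If some path from $z_m$ to $z_0$ avoids the internal vertices of $Q$, accept.
  \ENDIF
\ENDFOR
\STATE Reject.
\end{algorithmic}
\end{algorithm}

For the first property, let $C=v_0\rightarrow v_1\rightarrow\cdots\rightarrow v_{\ell-1}\rightarrow v_0$ be a {\em shortest} cycle among those of length at least $L$. Then $\ell>13kL$. Indices are taken modulo $\ell$.

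A {\em jump} is a path with at least one edge whose ends lie on $C$ and whose internal vertices do not. Edges of $C$ count as jumps. For a jump $J$ from $x$ to $y$, let $f=|C[x,y]|\in\{1,\ldots,\ell-1\}$. Define the {\em displacement} $\delta(J)$ to be $f$ if $f\leq |J|$, and $f-\ell$ otherwise. In the latter case, $J$ and $C[y,x]$ form a cycle of length $|J|+\ell-f<\ell$. This length is at least $g$ and, by the choice of $C$, less than $L$. Hence every jump satisfies
\begin{equation}\label{eq:jump}
0<\delta(J)\leq |J| \qquad\text{or}\qquad -L<\delta(J)\leq |J|-g.
\end{equation}
A path $W$ from $x\in V(C)$ to $y\in V(C)$ splits uniquely into jumps, and we let $\delta(W)$ be the sum of their displacements. Then $\delta(W)\leq|W|$ and $\delta(W)\equiv |C[x,y]| \pmod{\ell}$.

We first show that a short path cannot wind backwards around $C$ much more than once.

\begin{obs}\label{obs:wind}
If $W$ is a path with both ends on $C$ and $|W|\leq g/2$, then $\delta(W)>-\ell-12kL$.
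\end{obs}

\begin{proof}
Put $D=12kL$, so that $\ell>D+L$, and assume that $\delta(W)\leq-\ell-D$. Replace $W$ by its shortest prefix that ends on $C$ and satisfies this inequality. Within this proof, shift the indices so that $W$ starts at $v_0$. The {\em height} of a common vertex $x$ of $W$ and $C$ is $\varphi(x)=\delta(W[v_0,x])$; note that $x=v_{\varphi(x)}$. By (\ref{eq:jump}), a jump lowers the height by less than $L$ and raises it by at most its own length. Therefore:
\begin{enumerate}
\item[(a)] If $x$ precedes $y$ on $W$, then $\varphi(y)\leq\varphi(x)+g/2$.
\item[(b)] Among any $L$ consecutive integers in $[-\ell-D,0]$, at least one is a height.
\item[(c)] All heights lie in $(-\ell-D-L,\,g/2]$.
\end{enumerate}

Call the distinct vertices $v_{-j}$, $0\leq j\leq D$, the {\em zone}. If such a vertex $v_{-j}$ lies on $W$, then by (c) and $\ell>D+L$ its height is $-j$ or $-j-\ell$. We call the vertex {\em early} in the first case and {\em late} in the second. Since $-D>-\ell+g/2$, item (a) shows that every early vertex precedes every late vertex on $W$. By (b), any $L$ consecutive vertices of the zone include an early vertex and a late vertex.

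Let $q=4k-1$. For $i=1,\ldots,q$, let $Y_i$ be the subpath of $C$ formed by the vertices $v_{-j}$ with $3L(i-1)\leq j<3L(i-1)+2L$. These subpaths are disjoint and lie in the zone, and each half of each of them contains vertices of both kinds. So $Y_i$ has a subpath $R_i$, with no internal vertex on $W$, that leads
\begin{itemize}
\item from a late vertex $y_i$ to an early vertex $x_i$, if $i$ is odd;
\item from an early vertex $x_i$ to a late vertex $y_i$, if $i$ is even.
\end{itemize}
We have $\varphi(x_i)>\varphi(x_{i+1})+L$ and $\varphi(y_i)>\varphi(y_{i+1})+L$. By (a), the path $W$ thus visits these vertices in the order $x_1,\ldots,x_q,y_1,\ldots,y_q$. Consider the closed walk
\[
C'=R_1\,W[x_1,x_2]\,R_2\,W[y_2,y_3]\,R_3\,W[x_3,x_4]\cdots W[y_{q-1},y_q]\,R_q\,W[x_q,y_1].
\]
The subpaths of $W$ that occur in it are pairwise vertex-disjoint. The paths $R_i$ are pairwise vertex-disjoint as well, and they meet $W$ only in their ends. Hence $C'$ is a cycle.

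For each of the $2k$ odd indices $i$, the paths $R_i$ and $W[x_i,y_i]$ form a cycle, so $|R_i|\geq g-|W|\geq g/2$. This gives $|C'|\geq kg\geq L$. On the other hand, $|C'|\leq 2Lq+g/2<8kL<\ell$, contrary to the choice of $C$.\qed
\end{proof}

Let $I=C[a,b]$ be a subpath with $1\leq|I|\leq g/2$. We call $I$ {\em safe} if every path from $a$ to $b$ of length at most $|I|$ meets $C$ only in vertices of $I$. A single edge is always safe.

\begin{obs}\label{obs:safe}
Every subpath $B$ of $C$ with $1\leq|B|\leq g/2$ is a concatenation of at most three safe subpaths.
\end{obs}

\begin{proof}
Let $I=C[a,b]$ be an unsafe subpath of $B$, and let $W$ be a path witnessing this. Suppose that all jumps of $W$ have positive displacement. Then $0<\delta(W)\leq|W|\leq|I|$, and the congruence $\delta(W)\equiv|I|\pmod\ell$ gives $\delta(W)=|I|$. The partial sums of the displacements increase from $0$ to $|I|$, so $W$ meets $C$ only in $I$, which is false. Hence some jump falls under the second case of (\ref{eq:jump}), and $\delta(W)\leq|W|-g<0$. The congruence now yields $\delta(W)\leq|I|-\ell$.

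Next, assume that $B$ has two edge-disjoint unsafe subpaths $C[a,b]$ and $C[a',b']$, in this order, with witnesses $W$ and $W'$. The walk $W\,C[b,a']\,W'$ has length at most $|B|\leq g/2$, so it is a path. Its displacement is at most $|B|-2\ell<-\ell-12kL$. This contradicts Observation~\ref{obs:wind}.

Finally, take the longest safe prefix of $B$. If it is not all of $B$, then adding the next edge makes it unsafe. By the previous paragraph, the part of $B$ after that edge is safe or has no edges. The prefix, the edge and this part form the required decomposition.\qed
\end{proof}

Since $\lfloor g/2\rfloor\geq g/3$, we can split $C[v_0,v_L]$ into at most $3k$ subpaths of length at most $g/2$. By Observation~\ref{obs:safe}, it then splits into $m\leq 9k$ safe subpaths $C[z_{i-1},z_i]$, where $z_0=v_0$ and $z_m=v_L$. Look at the iteration for this sequence. Each $Q_i$ exists and is no longer than $C[z_{i-1},z_i]$, so it meets $C$ only in that subpath. Thus $Q$ is a walk of length at most $L$ that avoids the internal vertices of $C[v_L,v_0]$.

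If $Q$ were not a path of length exactly $L$, it would contain a path from $v_0$ to $v_L$ of length less than $L$. Together with $C[v_L,v_0]$, this path would form a cycle of length less than $\ell$ and more than $\ell-L\geq L$, which is impossible. So $Q$ is a path of length $L$. The path $C[v_L,v_0]$ avoids its internal vertices, and \alg{LargeAlg} accepts.\qed
\end{proof}

\section{Computing Paths of Prescribed Lengths}\label{sec:short}

It remains to detect solutions of length at most $13kL$. We treat the more general task of finding several disjoint paths, as this takes no additional effort. In this section, $g$ may be any positive integer such that $G$ has no cycle of length less than $g$.

Fix pairwise vertex-disjoint paths $P_1,\ldots,P_p$, each with at least one edge. Let $U$ be the set of their vertices, and let $K$ be an integer with $\#U\leq Kg$. An {\em interval} $I=[a,b]$ is the subpath from $a$ to $b$ of one of the $P_i$, where possibly $a=b$. We also regard $I$ as a set of vertices, but $|I|$ remains its number of edges. The {\em shadow} $\Sh(I)$ consists of the vertices of $U$ that lie on some walk from $a$ to $b$ of length at most $|I|$. These are the vertices with which a substitute for $I$ might collide. Note that $I\subseteq\Sh(I)$, and that $I\subseteq I'$ implies $\Sh(I)\subseteq\Sh(I')$.

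\begin{definition}\label{def:schedule}
Let $Z\subseteq U$ be a set of {\em pins} that contains the ends of all the $P_i$. For $b\in U\setminus Z$, let $z(b)$ be the last pin before $b$ on its path. A {\em schedule} for $Z$ is an ordering of $U\setminus Z$ such that, for all $b\in U\setminus Z$, every vertex of $\Sh([z(b),b])\setminus\{b\}$ is a pin or precedes $b$ in the ordering.
\end{definition}

An interval whose ends are consecutive pins is called a {\em segment}. A schedule lists the internal vertices of each segment in their natural order, because $[z(b),b]\subseteq\Sh([z(b),b])$.

\begin{lemma}\label{lem:schedule}
Some set of at most $N=36K(p+9K)^2$ pins has a schedule.
\end{lemma}

\begin{proof}
If $g<5$, take $Z=U$. Otherwise let $h=\lfloor g/5\rfloor\geq g/9$, so that $\#U\leq 9Kh$. Partition $U$ into $r\leq p+9K$ vertex-disjoint intervals with at most $h$ vertices each, called {\em blocks}.

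A set $S\subseteq U$ is {\em closed} if, for every block $B$ that meets $S$, the set $S\cap B$ is an interval and $\Sh(S\cap B)\subseteq S$. An interval contained in a block is {\em light} if it is a subset of a closed set with at most $h$ vertices, and {\em heavy} otherwise. A single vertex is closed, and hence light. The next two observations show that few light intervals suffice to cover $U$.

\begin{obs}\label{obs:heavy}
For every heavy interval $I=[a,b]$ there is a set $T\subseteq U$ with $\#T>h$ such that, for all $y\in T$, the distance from $a$ to $y$ and the distance from $y$ to $b$ are both less than $2h$.
\end{obs}

\begin{proof}
We grow a set $S$, initially equal to $I$, whose nonempty intersections with blocks are intervals. As long as $\#S\leq h$, the set $S$ is not closed, since $I$ is heavy. So we can choose a block $B'$ and a vertex $x\in\Sh(S\cap B')\setminus S$. Let $B$ be the block of $x$, and replace $S\cap B$ by the smallest interval containing both $S\cap B$ and $x$. A step adds at most $h$ vertices, so the process ends with a set $T$ satisfying $h<\#T\leq 2h$. In particular, $\sum_B|T\cap B|<2h$, where the sum is over the blocks that meet $T$.

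For such a block $B$, let $b_B$ be the last vertex of $T\cap B$. If $b_B\neq b$, then $b_B$ was the vertex $x$ of some step. We then say that $B$ {\em points to} the block $B'$ chosen in that step. Let $S$ be the set at the beginning of the step. As $b_B\in\Sh(S\cap B')\setminus S$, there is a walk from $b_B$ to the last vertex of $S\cap B'$ with at least one and at most $|S\cap B'|$ edges. Continuing along $T\cap B'$, we obtain a walk from $b_B$ to $b_{B'}$ with at least one and at most $|T\cap B'|$ edges.

A cycle of pointers, or a block pointing to itself, would therefore produce a closed walk of positive length less than $2h<g$. Hence, starting from any block, the pointers lead through distinct blocks to a block $B^*$ with $b_{B^*}=b$. From a vertex $y\in T\cap B$ we can walk along $T\cap B$ to $b_B$ and then follow the pointers to $b$, using fewer than $2h$ edges in total. The bound on the distance from $a$ to $y$ follows in the same way, by considering the first vertices of the intervals $T\cap B$ and reversing all edges.\qed
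\end{proof}

\begin{obs}\label{obs:light}
Every block can be partitioned into at most $18K$ light intervals.
\end{obs}

\begin{proof}
Let $[a,b]$ and $[a',b']$ be vertex-disjoint heavy intervals of one block, in this order. Let $T$ and $T'$ be the sets given for them by Observation~\ref{obs:heavy}. If $y\in T\cap T'$, we can walk from $a'$ to $y$, then to $b$, and then along the block to $a'$. This closed walk has positive length less than $2h+2h+h\leq g$, which is impossible. So $T\cap T'=\emptyset$. Consequently, a block contains fewer than $\#U/h\leq 9K$ pairwise vertex-disjoint heavy intervals.

Partition the block into intervals $I_1,\ldots,I_m$ by repeatedly removing the longest light prefix. For $j<m$, adding the first vertex of $I_{j+1}$ to $I_j$ gives a heavy interval. The intervals obtained for odd $j$ are pairwise vertex-disjoint. Thus $\lfloor m/2\rfloor<9K$, and $m<18K$.\qed
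\end{proof}

By Observation~\ref{obs:light}, the set $U$ is the union of at most $18Kr$ closed sets $S_1,S_2,\ldots$, each with at most $h$ vertices. Let $Z$ consist of the ends of all nonempty intervals $S_j\cap B$, where $B$ is a block. Then $\#Z\leq 2r\cdot 18Kr\leq N$, and $Z$ contains the ends of all blocks, and thus of all the $P_i$. Moreover, if $b\in S_j\setminus Z$, then the segment of $b$ is contained in one of the intervals $S_j\cap B$. Therefore $\Sh([z(b),b])\subseteq S_j$.

We build the schedule one vertex at a time. Suppose that some vertex of $U\setminus Z$ is not yet listed, and choose a set $S_j$ containing it. From each segment that is contained in $S_j$ and has an unlisted internal vertex, take the first such vertex. Let $F\neq\emptyset$ be the set of these vertices. We claim that some $b\in F$ can be listed next.

If not, then for each $b\in F$ there is an unlisted vertex $x\notin Z\cup\{b\}$ in $\Sh([z(b),b])\subseteq S_j$. The segment of $x$ is contained in $S_j$, so it has a vertex $b'\in F$, which equals $x$ or precedes it. Walk from $b'$ along this segment to $x$, and from $x$ to $b$ using at most $|[z(b),b]|$ edges. The resulting walk has at least one edge, and its length is at most the length of the segment of $b'$ plus the length of the segment of $b$.

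The map $b\mapsto b'$ on the finite set $F$ has a cycle, possibly a fixed point. The corresponding walks combine into a closed walk of positive length. Distinct vertices of $F$ belong to distinct, and hence edge-disjoint, segments inside $S_j$. So the length of this closed walk is less than $2\cdot\#S_j\leq 2h<g$. This contradiction proves the claim and the lemma.\qed
\end{proof}

A schedule lets us build all segments together while remembering a single partial solution for each position of their ends.

\begin{theorem}\label{thm:paths}
Suppose that we are given a graph $G$ with no cycle of length less than $g$, distinct vertices $s_1,t_1,\ldots,s_p,t_p$, and positive integers $\ell_1,\ldots,\ell_p$ with $\sum_i(\ell_i+1)\leq Kg$. There is a deterministic algorithm, \alg{PathsAlg}, that decides in time $n^{O(K(p+K)^2)}$ whether $G$ has pairwise vertex-disjoint paths $P_1,\ldots,P_p$ such that $P_i$ leads from $s_i$ to $t_i$ and $|P_i|=\ell_i$.
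\end{theorem}

\begin{proof}
We may assume that $\ell_i<n$ for all $i$. A {\em skeleton} specifies, for each $i$, a sequence of vertices from $s_i$ to $t_i$, and assigns a positive integer to every two consecutive vertices of the sequence so that these integers sum to $\ell_i$. We require that the vertices of the $p$ sequences be distinct, and that their set $Z$ have size at most $N$, where $N$ is as in Lemma~\ref{lem:schedule}. Write $(a_e,b_e,\lambda_e)$, $e=1,\ldots,m$, for the consecutive pairs and their integers.

A {\em partial solution} for a skeleton is a tuple $(Q_1,\ldots,Q_m)$ of pairwise vertex-disjoint paths such that $Q_e$ starts at $a_e$, contains no other vertex of $Z$, and has length less than $\lambda_e$. Its {\em signature} records the last vertex and the length of every $Q_e$. The signature is {\em final} if, for all $e$, we have $|Q_e|=\lambda_e-1$ and $G$ has an edge from the last vertex of $Q_e$ to $b_e$. Algorithm~\ref{alg:paths} describes \alg{PathsAlg}.

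\begin{algorithm}[!ht]
\caption{\alg{PathsAlg}}\label{alg:paths}
\begin{algorithmic}[1]
\FORALL{skeletons}
  \STATE Start a table containing only the partial solution with $|Q_e|=0$ for all $e$.
  \WHILE{the table has an unprocessed entry $(Q_1,\ldots,Q_m)$}
    \STATE If its signature is final, accept. Otherwise, mark it as processed.
    \FORALL{ways to append one edge to one $Q_e$ and obtain a partial solution}
      \STATE Insert the result, unless its signature already occurs in the table.
    \ENDFOR
  \ENDWHILE
\ENDFOR
\STATE Reject.
\end{algorithmic}
\end{algorithm}

There are $n^{O(N)}$ skeletons, and each has at most $n^{2N}$ signatures, which gives the running time. If the algorithm accepts, then appending $b_e$ to every $Q_e$ and concatenating yields the required paths.

Conversely, let $P_1,\ldots,P_p$ be a solution, and let $u_1,u_2,\ldots,u_M$ be a schedule for a set $Z$ of at most $N$ pins. Consider the skeleton formed by the pins and the lengths of the segments. For $0\leq j\leq M$, the first vertices of the segments together with $u_1,\ldots,u_j$ form a prefix of every segment. These prefixes are a partial solution; let $\sigma_j$ be its signature. We show by induction that, unless the algorithm accepts earlier, the table receives an entry with signature $\sigma_j$. This holds for $j=0$.

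Let $(Q_1,\ldots,Q_m)$ be the entry with signature $\sigma_j$, where $j<M$. Each $Q_e$ has the same ends and the same length as the corresponding prefix. So every vertex of $U$ on $Q_e$ lies in the shadow of that prefix and, by Definition~\ref{def:schedule}, belongs to $Z\cup\{u_1,\ldots,u_j\}$. Thus $u_{j+1}$ lies on none of the $Q_e$. Appending it to the path that corresponds to its segment gives a partial solution with signature $\sigma_{j+1}$. Once the entry is processed, this signature therefore occurs in the table. Since $\sigma_M$ is final, \alg{PathsAlg} accepts.\qed
\end{proof}

\section{Solving the {\sc LCAG} Problem}

Our algorithm, \alg{GirthAlg}, combines the two previous sections. It takes a graph $G$ and an arbitrary threshold $L$, so {\sc LCAG} is the case $L=kg$. It tests each length from $L$ to $13kL$ with \alg{PathsAlg}. If all tests fail, the instance is gapped and is passed to \alg{LargeAlg}. The details appear in Algorithm~\ref{alg:girth}.

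\begin{algorithm}[!ht]
\caption{\alg{GirthAlg}($G=(V,E),L$)}\label{alg:girth}
\begin{algorithmic}[1]
\STATE If $G$ is acyclic or $L>n$, reject.
\STATE Compute the girth $g$ by BFS. If $L\leq g$, accept. Otherwise, let $k=\lceil L/g\rceil$.
\FORALL{$\ell\in\{L,L+1,\ldots,\min\{n,13kL\}\}$ and $(u,v)\in E$}\label{step:loop}
  \STATE If \alg{PathsAlg}, with $p=1$ and $K=13k^2$, reports a path of length $\ell-1$ from $v$ to $u$, accept.
\ENDFOR
\STATE Return the answer of \alg{LargeAlg}($G,L$).
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph of girth $g$ on $n$ vertices, let $L$ be a positive integer, and let $k=\lceil L/g\rceil$. Then \alg{GirthAlg} decides in deterministic time $n^{O(k^6)}$ whether $G$ has a cycle of length at least $L$. In particular, {\sc LCAG} belongs to XP.
\end{theorem}

\begin{proof}
The first two steps are clearly correct. In the loop of Step~\ref{step:loop} we have $\ell\leq 13kL\leq 13k^2g$, so Theorem~\ref{thm:paths} applies, and each of the polynomially many calls takes time $n^{O(k^6)}$. By Lemma~\ref{lem:large}, the last step takes time $n^{O(k)}$.

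The graph has a cycle of length $\ell$ exactly when, for some edge $(u,v)$, it has a path of length $\ell-1$ from $v$ to $u$. So the loop accepts if and only if $(G,L)$ is not gapped, and in that case accepting is correct. If $(G,L)$ is gapped, then \alg{LargeAlg} gives the correct answer by Lemma~\ref{lem:large}.\qed
\end{proof}

Finally, we turn to the additive parameterization. Zehavi~\cite{zehavi} showed that a directed cycle of length at least $L$ can be detected in randomized time $O^*(4^L)$ and in deterministic time $O^*(6.74^L)$.

\begin{corollary}\label{cor:add}
Fix an integer $c\geq1$ and a real $\varepsilon>0$. Whether a directed graph of girth $g$ has a cycle of length at least $cg+k$ can be decided in randomized time $O^*((4+\varepsilon)^k)$, and in deterministic time $O^*(2^{O(k)})$.
\end{corollary}

\begin{proof}
Let $L=cg+k$, and fix $\eta>0$ with $4^{1+\eta}\leq4+\varepsilon$. If $cg\geq\eta k$, then $L/g\leq c+c/\eta$ is bounded by a constant, and \alg{GirthAlg} runs in polynomial time. Otherwise $L<(1+\eta)k$, and the algorithms of~\cite{zehavi} meet the stated bounds.\qed
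\end{proof}

\begin{thebibliography}{11}

\bibitem{jwz}
A.~Jacob, M.~W{\l}odarczyk, M.~Zehavi, Finding long directed cycles is hard even when DFVS is small or girth is large, in: ESA (see also arXiv:2308.06145), 2023, pp. 65:1--65:17.

\bibitem{zehavi}
M.~Zehavi, A randomized algorithm for long directed cycle, Inf. Process. Lett. 116 (2016) 419--422.

\bibitem{mult}
F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, F.~Panolan, S.~Saurabh, M.~Zehavi, Multiplicative parameterization above a guarantee, ACM Trans. Comput. Theory 13 (2021).

\bibitem{survey}
G.~Gutin, M.~Mnich, A survey on graph problems parameterized above and below guaranteed values, arXiv:2207.12278, 2022.

\bibitem{weightable}
E.~Berger, D.~Carter, P.~Seymour, When all directed cycles have the same weight, arXiv:2601.12746, 2026.

\bibitem{gabow}
H.~N. Gabow, S.~Nie, Finding a long directed cycle, ACM Trans. Algorithms 4 (2008).

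\bibitem{fhw}
S.~Fortune, J.~Hopcroft, J.~Wyllie, The directed subgraph homeomorphism problem, Theor. Comput. Sci. 10 (1980) 111--121.

\bibitem{lochet}
W.~Lochet, A polynomial time algorithm for the $k$-disjoint shortest paths problem, in: SODA, 2021, pp. 169--178.

\bibitem{cqw}
Y.~Cao, H.~Qi, H.~Wang, Directed $k$-disjoint shortest paths in polynomial time, arXiv:2611.34013, 2026.

\bibitem{amiri}
S.~Amiri, Directed $k$ disjoint shortest paths is polynomial for every fixed $k$, arXiv:2611.36595, 2026.

\bibitem{lrs}
W.~Lochet, M.~S. Ramanujan, S.~Saurabh, Directed disjoint shortest paths via guillotine cuts, arXiv:2611.36548, 2026.

\end{thebibliography}

\end{document}
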